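\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BD}{{\mathbb D}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\eS}{{\mathbf S}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Relaxed commutant lifting:\\
a short proof of the description of all solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

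\begin{abstract}
Frazho, ter Horst and Kaashoek described all solutions to the relaxed
commutant lifting problem by Schur class functions, and determined which
of these functions yield a given solution. A short self-contained proof
of both theorems is presented. It rests on an elementary compression
lemma, which is applied twice.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note gives a short proof of the two main theorems of
\cite{FtHK06b}. They concern the following problem. A \emph{data set}
$\{A,T',U',R,Q\}$ is formed by a contraction $A:\sH\to\sH'$, a
contraction $T'$ on $\sH'$ with minimal isometric lifting $U'$ on
$\sK'$, and two operators $R,Q:\sH_0\to\sH$ for which
\begin{equation}\label{data}
T'AR=AQ,\qquad R^*R\leq Q^*Q.
\end{equation}
The relaxed commutant lifting problem (\emph{RCL problem}) asks for the
contractions $B:\sH\to\sK'$ with
\begin{equation}\label{rcl}
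\Pi_{\sH'}B=A,\qquad U'BR=BQ,
\end{equation}
where $\Pi_\sM$ denotes the orthogonal projection onto a subspace $\sM$.

The problem is due to Foias, Frazho and Kaashoek \cite{FFK02}, who
constructed one solution. Classical commutant lifting is the case where
$R=I$ and $Q$ is an isometry. Frazho, ter Horst and Kaashoek first
described all solutions in \cite{FtHK06a}, by means of isometric
couplings and the realization theorem for Schur class functions. Li and
Timotin \cite{LT06} obtained a description by choice sequences. The
sharper theorems considered here come from \cite{FtHK06b}, and the proof
in that paper is the simplest earlier one known to us. The papers
\cite{FtHK07,tH09} build on these theorems, and \cite{FtHK08} contains
time-variant analogues.

The proof in \cite{FtHK06b} passes through a parametrization of the
positive real majorants of an operator-valued $H^2$ function. It needs
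an operator-valued least harmonic majorant lemma, the Toeplitz matrix
test for positive real functions, a factorization theorem for positive
$2\times2$ operator matrices, the inverse Cayley transform and the
maximum principle. We use none of these. Instead, a Schur class function
is compressed along an isometry by an explicit formula, and the theorem
of Pythagoras shows that the result is again contractive
(Lemma~\ref{compress}). One application of this lemma produces the Schur
class functions that represent a given solution. A second application
shows that there are no others.

The tools have precedents. For constant coefficients the formula in
Lemma~\ref{compress} is that of the transfer function of a contractive
system, and the lemma is then essentially Lemma~2.4 of \cite{FtHK06a}.
Its resolvent identity is also familiar from Chumakin's formula for
generalized resolvents (see \cite[Section~2.2]{Z12}) and from the
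renewal equation for first returns \cite{BGVW14}. The inequality
\eqref{Delta} below occurs in the proof of Theorem~3.1 of
\cite{FtHK06b}. The representation of $H^2$ functions to which it
belongs goes back to Sarason \cite{Sar89} and, for matrix functions, to
\cite{ABP95}. The Hilbert space in Lemma~\ref{dilate} is built as in the
usual proof of Naimark's dilation theorem \cite[Section~I.7]{SzNF}. Our
contribution is to let the coefficients in the compression depend on the
variable, and to observe that this one construction yields both the
parametrizing map of \cite{FtHK06b} and its inverse. None of the results
just cited is assumed in the proofs.

Three sections follow. Section~1 states the theorems and specializes
them to classical commutant lifting. Section~2 contains three lemmas on
Schur class functions. The theorems are proved in Section~3.

It remains to fix notation. Calligraphic capitals are complex Hilbert
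spaces, and operators are bounded and linear. For a contraction $N$ we
put $D_N=(I-N^*N)^{1/2}$. The closure of its range is $\sD_N$, and $D_N$
is one to one on $\sD_N$. The \emph{Schur class} $\eS(\sE,\sY)$ consists
of the analytic functions on the unit disc $\BD$ whose values are
contractions from $\sE$ to $\sY$. For $G\in\eS(\sE,\sE)$ the Neumann
series shows that $(I-\la G(\la))^{-1}$ exists and is analytic on $\BD$.
We write $\col[F,G]$ for the column with entries $F$ and $G$, and we
often omit the argument $\la$ in identities valid throughout $\BD$. On
the Hardy space $H^2(\sY)$ the forward shift is $S$, and
$E:\sY\to H^2(\sY)$ embeds $\sY$ as the constant functions, so that
$E^*S=0$ and $EE^*+SS^*=I$. The \emph{symbol} of an operator
$\Ga:\sE\to H^2(\sY)$ is the function $\Theta$ given by
$\Theta(\la)e=(\Ga e)(\la)$, that is,
\begin{equation}\label{symbol}
\Theta(\la)=E^*(I-\la S^*)^{-1}\Ga.
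\end{equation}

\section{Main theorems}

We begin with the standard reduction of the problem, following
\cite{FFK02,FtHK06b}. Fix a data set. As in \cite{FtHK06b}, the lifting
$U'$, which is unique up to isomorphism, is taken in the
Sz.-Nagy--Sch\"affer form
\[
U'=\begin{bmatrix}T'&0\\ ED_{T'}&S\end{bmatrix}
\quad\text{on}\quad \sK'=\sH'\oplus H^2(\sD_{T'}).
\]
A column $B=\col[A,B_2]$ is a contraction exactly when
$\|B_2h\|\leq\|D_Ah\|$ for all $h\in\sH$. So the contractions $B$ with
$\Pi_{\sH'}B=A$ correspond one to one to the contractions
$\Ga:\sD_A\to H^2(\sD_{T'})$ through
\begin{equation}\label{B}
B=\begin{bmatrix}A\\ \Ga D_A\end{bmatrix}.
\end{equation}
For $h\in\sH_0$ the conditions \eqref{data} give
\begin{equation}\label{ineq1}
\|D_AQh\|^2\geq\|Rh\|^2-\|T'ARh\|^2=\|D_{T'}ARh\|^2+\|D_ARh\|^2.
\end{equation}
Hence there is a contraction $\om=\col[\om_1,\om_2]$ from
$\sF=\overline{D_AQ\sH_0}$ into $\sD_{T'}\oplus\sD_A$ with
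\[
\om_1D_AQ=D_{T'}AR,\qquad \om_2D_AQ=D_AR.
\]
The first row of the equation $U'BR=BQ$ holds by \eqref{data}, and the
second row is $ED_{T'}AR+S\Ga D_AR=\Ga D_AQ$. Thus the solutions of the
RCL problem are the operators \eqref{B} in which $\Ga$ is a contraction
and
\begin{equation}\label{fund}
\Ga f=E\om_1f+S\Ga\om_2f,\qquad f\in\sF.
\end{equation}

We call $\{F,G\}$ a \emph{Schur pair} for the data set if
$\col[F,G]\in\eS(\sD_A,\sD_{T'}\oplus\sD_A)$ and
\[
F(\la)|\sF=\om_1,\qquad G(\la)|\sF=\om_2,\qquad\la\in\BD.
\]

\begin{theorem}[{\cite[Theorem 1.1]{FtHK06b}}]\label{main1}
For every Schur pair $\{F,G\}$ the formula
\begin{equation}\label{rep}
(\Ga d)(\la)=F(\la)(I-\la G(\la))^{-1}d,\qquad d\in\sD_A,\ \la\in\BD,
\end{equation}
defines a contraction $\Ga:\sD_A\to H^2(\sD_{T'})$, and the operator $B$
in \eqref{B} solves the RCL problem. Every solution arises in this way.
\end{theorem}

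Different Schur pairs may give the same solution. To say which ones do,
fix a solution \eqref{B}, and let $\Theta$ be the symbol of $\Ga$. The
two terms on the right of \eqref{fund} are orthogonal, so for $f\in\sF$
\begin{equation}\label{ineq2}
\begin{split}
\|D_\Ga f\|^2&=\|f\|^2-\|\om_1f\|^2-\|\Ga\om_2f\|^2\\
&\geq\|\om_2f\|^2-\|\Ga\om_2f\|^2=\|D_\Ga\om_2f\|^2.
\end{split}
\end{equation}
Therefore $\Omega D_\Ga f=D_\Ga\om_2f$ defines a contraction $\Omega$
from $\sF_\Ga=\overline{D_\Ga\sF}$ into $\sD_\Ga$. The set
\[
\eS_\Omega(\sD_\Ga,\sD_\Ga)=\{C\in\eS(\sD_\Ga,\sD_\Ga):
C(\la)|\sF_\Ga=\Omega\text{ for all }\la\in\BD\}
\]
contains the constant function $\Omega\Pi_{\sF_\Ga}$. For
$C\in\eS(\sD_\Ga,\sD_\Ga)$ put
\begin{gather}
W=\Ga^*(I+\la S^*)(I-\la S^*)^{-1}\Ga
+D_\Ga(I+\la C)(I-\la C)^{-1}D_\Ga,\label{W}\\[4pt]
J_\Ga C=\begin{bmatrix}2\Theta(W+I)^{-1}\\[2pt]
\la^{-1}(W-I)(W+I)^{-1}\end{bmatrix}.\label{J}
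\end{gather}
Proposition~\ref{propJ} will show that $W+I$ is invertible and that the
singularity at $\la=0$ is removable.

\begin{theorem}[{\cite[Theorem 1.2]{FtHK06b}}]\label{main2}
Let $B$ in \eqref{B} solve the RCL problem. Then $J_\Ga$ maps
$\eS(\sD_\Ga,\sD_\Ga)$ into $\eS(\sD_A,\sD_{T'}\oplus\sD_A)$, and it
restricts to a bijection from $\eS_\Omega(\sD_\Ga,\sD_\Ga)$ onto the set
of Schur pairs $\{F,G\}$ for which \eqref{rep} holds.
\end{theorem}

As observed in \cite{FtHK06b}, the two theorems contain the classical
parametrization \cite[Theorem XIII.3.4]{FF90}.

\begin{corollary}
Suppose that $\sH_0=\sH$, $R=I$ and $Q$ is an isometry. Then each
solution comes from exactly one Schur pair. The solution is unique if
and only if $\sF=\sD_A$ or $\om\sF=\sD_{T'}\oplus\sD_A$.
\end{corollary}

\begin{proof}
If a contraction $N$ is isometric on a subspace $\sM$, then $N^*N$ is
the identity on $\sM$, and so $N\sM^\perp\perp N\sM$. In the present
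case equality holds in \eqref{ineq1} and \eqref{ineq2}, so $\om$ and
$\Omega$ are isometries. The range of $\Omega$ contains $D_\Ga D_A\sH$
and hence equals $\sD_\Ga$. It follows that $\Omega\Pi_{\sF_\Ga}$ is the
only element of $\eS_\Omega(\sD_\Ga,\sD_\Ga)$, which gives the first
claim. It also follows that the Schur pairs are the orthogonal sums of
$\om$ and a function in $\eS(\sF^\perp,(\om\sF)^\perp)$. This class has
a single element precisely when one of the two spaces is zero.
\end{proof}

\section{Compressions and dilations of Schur class functions}

The first lemma is our main tool.

\begin{lemma}\label{compress}
Let $\tau:\sE\to\sK$ be an isometry, and let
$\col[\Phi,\Psi]\in\eS(\sK,\sY\oplus\sK)$. Put $P=I-\tau\tau^*$ and
\[
X=(I-\la P\Psi)^{-1}\tau,\qquad F=\Phi X,\qquad G=\tau^*\Psi X.
\]
Then $\col[F,G]\in\eS(\sE,\sY\oplus\sE)$, and
\begin{equation}\label{resolv}
F(I-\la G)^{-1}=\Phi(I-\la\Psi)^{-1}\tau,\qquad
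(I-\la G)^{-1}=\tau^*(I-\la\Psi)^{-1}\tau.
\end{equation}
If $f,g\in\sE$ satisfy $\Psi(\la)\tau f=\tau g$, then
$F(\la)f=\Phi(\la)\tau f$ and $G(\la)f=g$.
\end{lemma}

\begin{proof}
The functions $X$, $F$ and $G$ are analytic on $\BD$, and
\begin{equation}\label{X}
X=\tau+\la P\Psi X.
\end{equation}
The ranges of $\tau$ and $P$ are orthogonal complements in $\sK$. Hence
$\tau^*X=I$, and for $e\in\sE$ and $x=X(\la)e$ we have
\[
\begin{split}
\|Fe\|^2+\|Ge\|^2+\|P\Psi x\|^2&=\|\Phi x\|^2+\|\Psi x\|^2\\
&\leq\|x\|^2=\|e\|^2+|\la|^2\|P\Psi x\|^2.
\end{split}
\]
As $|\la|<1$, the column $\col[F,G]$ is contractive. Subtracting
$\la\Psi X$ from both sides of \eqref{X} gives
$(I-\la\Psi)X=\tau(I-\la G)$, that is,
\[
X(I-\la G)^{-1}=(I-\la\Psi)^{-1}\tau.
\]
Multiply on the left by $\Phi$ and by $\tau^*$ to obtain
\eqref{resolv}. Finally, if $\Psi(\la)\tau f=\tau g$, then
$P\Psi(\la)\tau f=0$. So $X(\la)f=\tau f$, and the last assertion
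follows.
\end{proof}

The other two lemmas start from a given column $\col[F,G]$. We write $m$
for normalized Lebesgue measure on the unit circle $\BT$. A subscript on
an analytic function denotes a Taylor coefficient at zero.

\begin{lemma}\label{contr}
If $\col[F,G]\in\eS(\sE,\sY\oplus\sE)$, then $\Theta=F(I-\la G)^{-1}$ is
the symbol of a contraction $\Ga:\sE\to H^2(\sY)$.
\end{lemma}

\begin{proof}
Put $M=(I-\la G)^{-1}$. From $M-I=\la GM$ and $\Theta=FM$ we get
\begin{equation}\label{Delta}
\Delta:=M+M^*-I-\Theta^*\Theta=M^*(I-|\la|^2G^*G-F^*F)M\geq0.
\end{equation}
Since $M_0=I$, for $e\in\sE$ and $0<r<1$ we have
\[
0\leq\int_\BT\ip{\Delta(r\zeta)e}{e}\,dm(\zeta)
=\|e\|^2-\sum_{k\geq0}r^{2k}\|\Theta_ke\|^2.
\]
Now let $r\uparrow1$.
\end{proof}

The last lemma is needed only for Theorem~\ref{main2}.

\begin{lemma}\label{dilate}
Let $F$, $G$ and $\Ga$ be as in Lemma~\ref{contr}. Then there is exactly
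one $C\in\eS(\sD_\Ga,\sD_\Ga)$ such that
\begin{equation}\label{key}
(I-\la G)^{-1}=\Ga^*(I-\la S^*)^{-1}\Ga+D_\Ga(I-\la C)^{-1}D_\Ga.
\end{equation}
\end{lemma}

\begin{proof}
Keep the notation of the preceding proof. For $\sE$-valued polynomials
$p,q$ in $\zeta$ and $0<r<1$, set
\[
[p,q]_r=\int_\BT\ip{\Delta(r\zeta)p(\zeta)}{q(\zeta)}\,dm(\zeta).
\]
This Hermitian form is nonnegative, and $[\zeta p,\zeta q]_r=[p,q]_r$.
The function $M(r\zeta)^*-I$ involves only negative powers of $\zeta$.
So for $e,e'\in\sE$ and $n\geq0$,
\[
[e,\zeta^ne']_r=r^n\ip{M_ne}{e'}
-\sum_{k\geq0}r^{2k+n}\ip{\Theta_{k+n}e}{\Theta_ke'}.
\]
The series converges absolutely at $r=1$, because $\Ga e$ and $\Ga e'$
lie in $H^2(\sY)$. By invariance and symmetry, the limit
$[p,q]=\lim_{r\uparrow1}[p,q]_r$ therefore exists for all $p,q$, and
\begin{equation}\label{moments}
[e,\zeta^ne']=\ip{(M_n-\Ga^*S^{*n}\Ga)e}{e'},\qquad n\geq0.
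\end{equation}

Let $\sK$ be the Hilbert space obtained from the polynomials with the
form $[\cdot,\cdot]$ by factoring out the null vectors and completing.
Multiplication by $\zeta$ induces an isometry $U$ on $\sK$. The case
$n=0$ of \eqref{moments} gives $[e,e]=\|D_\Ga e\|^2$, so there is an
isometry $\tau:\sD_\Ga\to\sK$ taking $D_\Ga e$ to the class of the
constant polynomial $e$. The left side of \eqref{moments} equals
$\ip{\tau D_\Ga e}{U^n\tau D_\Ga e'}$. Thus
$M_n-\Ga^*S^{*n}\Ga=D_\Ga\tau^*U^{*n}\tau D_\Ga$ for all $n\geq0$, that
is,
\[
M-\Ga^*(I-\la S^*)^{-1}\Ga=D_\Ga\tau^*(I-\la U^*)^{-1}\tau D_\Ga.
\]
Lemma~\ref{compress}, with $\Phi=0$ and $\Psi\equiv U^*$, provides
$C\in\eS(\sD_\Ga,\sD_\Ga)$ such that
$\tau^*(I-\la U^*)^{-1}\tau=(I-\la C)^{-1}$. This proves \eqref{key}.

The operator $D_\Ga$ is one to one on $\sD_\Ga$ and has dense range in
that space. Hence \eqref{key} determines $(I-\la C)^{-1}$, and with it
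the analytic function $C$.
\end{proof}

\section{Proofs of the main theorems}

We first ignore the constraint \eqref{fund}. Let $\Ga:\sE\to H^2(\sY)$
be any contraction, with symbol $\Theta$, and let
$C\in\eS(\sD_\Ga,\sD_\Ga)$. Formulas \eqref{W} and \eqref{J} are read in
this generality. Take $\sK=H^2(\sY)\oplus\sD_\Ga$ and
\begin{equation}\label{choice}
\tau=\begin{bmatrix}\Ga\\ D_\Ga\end{bmatrix},\qquad
\Phi=\begin{bmatrix}E^*&0\end{bmatrix},\qquad
\Psi(\la)=\begin{bmatrix}S^*&0\\ 0&C(\la)\end{bmatrix}.
\end{equation}
Then $\tau$ is an isometry, and $\col[\Phi,\Psi]$ is of Schur class
because $EE^*+SS^*=I$.

\begin{proposition}\label{propJ}
The column that Lemma~\ref{compress} produces from \eqref{choice} is
$J_\Ga C$. It is the only function $\col[F,G]\in\eS(\sE,\sY\oplus\sE)$
that satisfies both $\Theta=F(I-\la G)^{-1}$ and \eqref{key}.
\end{proposition}

\begin{proof}
In view of \eqref{symbol}, for the choice \eqref{choice} the identities
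\eqref{resolv} are exactly the two identities in question. Now let
$\col[F,G]$ be any Schur class function satisfying them. We have
$\Ga^*\Ga+D_\Ga^2=I$, and $(I+N)(I-N)^{-1}=2(I-N)^{-1}-I$ whenever
$\|N\|<1$. So the right side of \eqref{key} is $\frac12(W+I)$. Hence
$W+I$ is invertible and $I-\la G=2(W+I)^{-1}$. This gives
$F=2\Theta(W+I)^{-1}$ and $\la G=(W-I)(W+I)^{-1}$, which is \eqref{J}.
\end{proof}

From here on $\sE=\sD_A$ and $\sY=\sD_{T'}$, and we bring in the
constraint. The next result corresponds to
\cite[Proposition~3.2]{FtHK06b}.

\begin{proposition}\label{propC}
Let $\Ga$ be a contraction satisfying \eqref{fund}, let
$C\in\eS(\sD_\Ga,\sD_\Ga)$, and put $\col[F,G]=J_\Ga C$. Then $\{F,G\}$
is a Schur pair if and only if $C\in\eS_\Omega(\sD_\Ga,\sD_\Ga)$.
\end{proposition}

\begin{proof}
Let $f\in\sF$. By \eqref{fund} we have $E^*\Ga f=\om_1f$ and
$S^*\Ga f=\Ga\om_2f$. If $C\in\eS_\Omega(\sD_\Ga,\sD_\Ga)$, it follows
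that $\Phi\tau f=\om_1f$ and $\Psi(\la)\tau f=\tau\om_2f$. The last
assertion of Lemma~\ref{compress} then gives $F(\la)f=\om_1f$ and
$G(\la)f=\om_2f$.

Conversely, let $\{F,G\}$ be a Schur pair. Fix $\la\in\BD$ and put
$e=f-\la\om_2f$. Then $e=(I-\la G)f$ and $\Ga e=(I-\la S^*)\Ga f$, so
\eqref{key} applied to $e$ reads
\[
f=\Ga^*\Ga f+D_\Ga(I-\la C)^{-1}D_\Ga e.
\]
Since $D_\Ga$ is one to one on $\sD_\Ga$, this gives
$(I-\la C)D_\Ga f=D_\Ga e$. Thus $C(\la)D_\Ga f=D_\Ga\om_2f$ for
$\la\neq0$, and by continuity also for $\la=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\{F,G\}$ be a Schur pair. By Lemma~\ref{contr}, formula \eqref{rep}
defines a contraction $\Ga$. Its symbol satisfies
$\Theta=F+\la\Theta G$. Applied to $f\in\sF$ this becomes
$\Theta(\la)f=\om_1f+\la\Theta(\la)\om_2f$, which is \eqref{fund}. So
$B$ is a solution.

Conversely, let $B$ in \eqref{B} be a solution, and take
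$C\equiv\Omega\Pi_{\sF_\Ga}$. Then $J_\Ga C$ satisfies \eqref{rep} by
Proposition~\ref{propJ}, and it is a Schur pair by
Proposition~\ref{propC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{propJ}, every $J_\Ga C$ is a Schur class function
satisfying \eqref{rep}. Conversely, let $\col[F,G]$ be a Schur class
function satisfying \eqref{rep}. By the same proposition it equals
$J_\Ga C$ if and only if \eqref{key} holds, and by Lemma~\ref{dilate}
this happens for exactly one $C\in\eS(\sD_\Ga,\sD_\Ga)$. So $J_\Ga$ is a
bijection from $\eS(\sD_\Ga,\sD_\Ga)$ onto the set of all such
functions. By Proposition~\ref{propC}, the Schur pairs in this set
correspond to the elements of $\eS_\Omega(\sD_\Ga,\sD_\Ga)$.
\end{proof}

Only the final sentence of the last proof uses \eqref{fund}. The rest of
it, together with Lemma~\ref{contr}, also proves Theorem~3.1 of
\cite{FtHK06b}, which describes all representations
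$\Theta=F(I-\la G)^{-1}$ of an arbitrary contraction from $\sE$ into
$H^2(\sY)$.

\end{document}
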